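\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ST}{\mu_{\mathrm{ST}}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kd}{\mathfrak{d}}
\newcommand{\kc}{\mathfrak{c}}
\newcommand{\Np}{\mathrm{N}\mathfrak{p}}
\newcommand{\Nd}{\mathrm{N}\mathfrak{d}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\dm}{\langle\mathbf{m}\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Sato--Tate in short intervals and progressions]{The Sato--Tate law in short intervals and progressions, for one and two newforms}
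\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a non-CM newform of weight $k$, level $q$ and any nebentypus, we prove the Sato--Tate law for the primes $p\equiv a\pmod d$ in $(x-h,x]$ with discrepancy $O(\log(kqd\frac xh\log x)/\log x)$. The bound is unconditional, effective, and unaffected by Landau--Siegel zeros. The joint law for two twist-inequivalent newforms costs one more factor of $\log\log x$, and both results extend to Hilbert modular forms. Assuming a zero-free half-plane for Dirichlet $L$-functions, we show that neither rate can be improved using only holomorphy and convexity bounds.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $f(z)=\sum_{n\ge1}a_f(n)n^{(k-1)/2}e^{2\pi inz}$ be a newform of weight $k\ge2$, level $q$ and nebentypus $\psi$, without complex multiplication (CM). Fix a square root of each value of $\psi$, with $\sqrt1=1$. By Deligne's bound, for $p\nmid q$ we can write $a_f(p)=2\sqrt{\psi(p)}\cos\theta_p$ with $\theta_p\in[0,\pi]$. The Sato--Tate conjecture, proved by Barnet-Lamb, Geraghty, Harris and Taylor \cite{BGHT}, says that these angles are equidistributed for $d\ST=\frac2\pi\sin^2\theta\,d\theta$.

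After Newton and Thorne \cite{NT} proved that all symmetric powers of $f$ are automorphic, Thorner \cite[Theorem 1.1]{T1} showed, for trivial $\psi$ and any interval $I\subseteq[0,\pi]$, that
\begin{equation}\label{eq:old}
\#\{p\le x\colon p\nmid q,\ \theta_p\in I\}=\pi(x)\Big(\ST(I)+O\Big(\frac{\log(kq\log x)}{\sqrt{\log x}}\Big)\Big).
\end{equation}
Hoey, Iskander, Jin and Trejos Su\'arez \cite{HIJT} gave an explicit version. Thorner \cite{T2} later treated arbitrary nebentypus, Hilbert modular forms and pairs of forms, with a rate that is at best $\log\log x/\sqrt{\log x}$. For thinner sets of primes, Lemke Oliver and Thorner \cite{LOT} found the order of magnitude of the count in intervals of length $x^{1-\delta}$, with $\delta$ depending on $I$. Twists by Dirichlet characters are studied in \cite{CS,GKPPS,T2}.

We localize \eqref{eq:old} to a short interval and a progression at the same time, with no condition on the parameters and a saving of a full power of $\log x$. Throughout, $c_1,c_2,\dots$ and all implied constants are positive, absolute and effectively computable, unless we say otherwise.

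\begin{theorem}\label{thm:main}
Let $f$ be as above and let $I\subseteq[0,\pi]$ be an interval. Let $x\ge3$, $0<h\le x$, $d\ge1$ and $\gcd(a,d)=1$. Put $\cP=\{x-h<p\le x\colon p\equiv a\pmod d,\ p\nmid q\}$. Then
\begin{equation}\label{eq:main}
\big|\#\{p\in\cP\colon\theta_p\in I\}-\ST(I)\,\#\cP\big|\le c_1\,\#\cP\,\frac{\log(kqd\frac xh\log x)}{\log x}.
\end{equation}
If $\mu=\ST(I)>0$, $x\ge(kqd/\mu)^{c_2/\mu}$ and $h\ge x^{1-\mu/c_2}$, then $\#\cP\ge x^{3/4}$ and
\[
\tfrac12\mu\,\#\cP\le\#\{p\in\cP\colon\theta_p\in I\}\le2\mu\,\#\cP.
\]
\end{theorem}

\begin{remark}
The Sato--Tate law therefore holds in $\cP$ whenever $kqdx/h=x^{o(1)}$. The error in \eqref{eq:main} is measured against $\#\cP$ itself, so the result keeps its strength in a progression that has few primes because of a Landau--Siegel zero.
\end{remark}

One can impose a condition on a second newform at little cost.

\begin{theorem}\label{thm:joint}
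For $i=1,2$, let $f_i$ be a non-CM newform of weight $k_i\ge2$ and level $q_i$, with angles $\theta_p^{(i)}$, and let $I_i\subseteq[0,\pi]$ be an interval. Suppose that $f_1$ is not a twist of $f_2$. Define $\cP$ as in Theorem \ref{thm:main} with $q=q_1q_2$. For $x\ge16$,
\begin{multline*}
\big|\#\{p\in\cP\colon\theta^{(1)}_p\in I_1,\ \theta_p^{(2)}\in I_2\}-\ST(I_1)\ST(I_2)\,\#\cP\big|\\
\ll\#\cP\,\frac{\log(k_1q_1k_2q_2d\frac xh\log x)\log\log x}{\log x}.
\end{multline*}
\end{theorem}

For $d=1$ and $h=x$ the rate is $(\log\log x)^2/\log x$, against $\log\log x/\sqrt{\log x}$ in \cite{T2}.

Both theorems are cases of a result over a totally real field $F$, of degree $n$ and discriminant $D_F$. Let $r\in\{1,2\}$. For $1\le i\le r$, let $\pi_i$ be the unitary cuspidal representation of a non-CM Hilbert newform over $F$, with central character $\psi_i$ of finite order and weights $k_{i,v}\ge2$ whose parity does not depend on $v\mid\infty$. If $r=2$, assume that $\pi_1$ is not a twist of $\pi_2$. Let $\kd$ be a nonzero ideal divisible by the levels. For $\kp\nmid\kd$, write the Satake parameters of $\pi_i$ as $\sqrt{\psi_i(\kp)}\exp(\pm\sqrt{-1}\,\theta^{(i)}_\kp)$, and put $\theta_\kp=(\theta_\kp^{(i)})_{i\le r}\in[0,\pi]^r$. Set
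\[
Q=3n\Big(D_F\,\Nd\prod_{i,v}k_{i,v}\Big)^{1/n},\qquad R=\frac{\log x}{n\log(Q\frac xh\log x)}.
\]

\begin{theorem}\label{thm:Hilbert}
Let $x\ge3$ and $0<h\le x$. Let $\cP$ be the set of prime ideals with $x-h<\Np\le x$ in a narrow ray class $\kc$ modulo $\kd$. If $I=\prod_{i\le r}I_i$ is a product of subintervals of $[0,\pi]$, then
\[
\Big|\#\{\kp\in\cP\colon\theta_\kp\in I\}-\#\cP\prod_{i\le r}\ST(I_i)\Big|\ll\#\cP\,\frac{(\log(R+2))^{r-1}}{R}.
\]
If $R$ exceeds a suitable constant, then $\#\cP\ge x^{3/4}$.
\end{theorem}

The uniformity in $F$ allows nonabelian conditions in Theorem \ref{thm:main}.

\begin{corollary}\label{cor:Cheb}
Let $E/\Q$ be a totally real Galois extension, and let $C$ be a conjugacy class of its Galois group. Let $\cP$ be the set of primes $p\nmid qD_E$ in $(x-h,x]$ with Frobenius class $C$. Then the left side of \eqref{eq:main} is
\[
\ll\#\cP\,\frac{\log D_E+[E:\Q]\log(kq\frac xh\log x)}{\log x}.
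\]
\end{corollary}

These results fall well short of the power saving that follows from the generalized Riemann hypothesis (GRH) \cite{RT}. Our last theorem identifies an obstacle. The proofs use only one property of the $L$-functions of the symmetric powers and their products: they are holomorphic for $\re s\ge9/10$ and obey a convexity bound there. The same Euler products $L(s,\m,\chi)$, of degree $\dm=\prod_i(m_i+1)$, can be formed from any sequence of angles; see \eqref{eq:Euler}, with $F=\Q$ and $\omega_i=1$.

\begin{theorem}\label{thm:sharp}
Assume that no Dirichlet $L$-function vanishes for $\re s>7/8$. Let $r\in\{1,2\}$ and $0<\varepsilon<1$. There are points $\theta_p\in[0,\pi]^r$ and a number $C\ge3$ with the following properties. For all $\m\ne0$, all $d\ge1$ and all $\chi\pmod d$, the function $L(s,\m,\chi)$ is holomorphic for $\sigma=\re s\ge9/10$, where
\[
|L(\sigma+it,\m,\chi)|\le\big(Cd\dm(|t|+2)\big)^{\varepsilon\dm}.
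\]
Nevertheless,
\[
\limsup_{x\to\infty}\frac{\log x}{(\log\log x)^r}\Big(\frac{\#\{p\le x\colon\theta_p\in[0,\pi/2]^r\}}{\pi(x)}-\frac1{2^r}\Big)>0.
\]
\end{theorem}

\begin{remark}
So for $d=1$ and $h=x$ our rates, including the powers of $\log\log x$, are optimal in the class of Euler products to which the proof applies. A subconvexity bound with a fixed exponent would not improve them. The examples are not claimed to have functional equations. The hypothesis of Theorem \ref{thm:sharp} follows from GRH, and a proof of it has been announced in \cite{OA} (see also \cite{Liu}). We do not use it anywhere else.
\end{remark}

\section{Proof of Theorems \ref{thm:main}--\ref{thm:Hilbert}}\label{sec:reduction}

Here we deduce the upper bounds from two propositions, which are proved later.

\subsection{Systems of angles}
From now on $\mu$ denotes $\ST$ or its $r$-fold product, and $\mu(g)=\int g\,d\mu$. Put $U_m(\theta)=\sin((m+1)\theta)/\sin\theta$. For $\m\in\mathbb Z_{\ge0}^r$, the functions $U_\m(\theta)=\prod_iU_{m_i}(\theta^{(i)})$ are orthonormal for $\mu$, and $|U_\m|\le U_\m(0)=\dm$. The symbol $\M$ always denotes a vector of $r$ powers of two, possibly equal to $1$. We put $|\M|=\prod_iM_i$, and $\m<\M$ means that $0\le m_i<M_i$ for all $i$.

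Let $\cG$ be the narrow ray class group of $F$ modulo $\kd$, and let $Q\ge3n(D_F\Nd)^{1/n}$. Minkowski's bound gives $|\cG|\le(2\zeta(2))^nD_F\Nd\le Q^{2n}$. All sums and products over $\kp$ omit the divisors of $\kd$. A \emph{system of angles} consists of points $\theta_\kp\in[0,\pi]^r$ and functions $\omega_1,\dots,\omega_r$ on $\cG$ whose squares are characters. For a character $\chi$ of $\cG$, put $\omega^\m=\prod_i\omega_i^{m_i}$ and
\begin{equation}\label{eq:Euler}
L(s,\m,\chi)=\prod_\kp\prod_{0\le\jj\le\m}\big(1-\chi(\kp)\omega^\m(\kp)e^{i(\m-2\jj)\cdot\theta_\kp}\Np^{-s}\big)^{-1}.
\end{equation}
The coefficient at $\kp$ is $a_{\m,\chi}(\kp)=\chi(\kp)\omega^\m(\kp)U_\m(\theta_\kp)$. We call the system \emph{admissible} if, for all $\m\neq0$ and all $\chi$, this product continues holomorphically to $\sigma\ge9/10$ and satisfies there
\begin{equation}\label{eq:H}
|L(\sigma+it,\m,\chi)|\le\big(Q\dm(|t|+2)\big)^{C_0n\dm}.
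\end{equation}

\begin{proposition}\label{prop:Sym}
The angles in Theorem \ref{thm:Hilbert}, with $\omega_i=\sqrt{\psi_i}$, form an admissible system with an absolute constant $C_0$.
\end{proposition}

We prove Theorem \ref{thm:Hilbert} for every admissible system. In Sections \ref{sec:reduction}--\ref{sec:PNT} we fix such a system and allow constants to depend on $C_0$. For $T\ge4$, write
\[
\cL=\cL(\M,T)=n|\M|\log(Q|\M|T).
\]

A \emph{$(u,T)$-weight} is a continuous probability density $\phi$, supported in $[u-1,u+1]$, whose transform $\Phi(z)=\int\phi(v)e^{zv}\,dv$ satisfies
\begin{equation}\label{eq:weight}
|\Phi(z)|\le3e^{u\re z}\min\{1,(T/|z|)^{n+1}\},\qquad|\re z|\le1.
\end{equation}
Let $0<\epsilon\le\frac14$, and let $\phi_0$ be a probability density on $[u-\frac34,u+\frac34]$. Its \emph{$\epsilon$-smoothing} is its convolution with $n+1$ copies of the uniform density on $[-\frac\epsilon{n+1},\frac\epsilon{n+1}]$. This is a $(u,T)$-weight for every $T\ge Q/\epsilon$. We write $\phi_{v,\epsilon}$ for the $\epsilon$-smoothing of the uniform density on $[v-2\epsilon,v+2\epsilon]$. It equals $1/(4\epsilon)$ on $[v-\epsilon,v+\epsilon]$. A weight $\phi$ and a class $\kc\in\cG$ define a positive measure
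\[
\nu(g)=|\cG|\sum_{\kp\in\kc}\frac{\log\Np}{\Np}\,\phi(\log\Np)\,g(\theta_\kp).
\]

\begin{proposition}\label{prop:PNT}
There are a constant $c_3\ge1$ and numbers $\lambda=\lambda(\kc,u)\ge Q^{-O(n)}$ such that, if $\phi$ is any $(u,T)$-weight and $u\ge c_3\cL(\M,T)$, then
\[
\nu(1)\asymp\lambda,\qquad\sum_{0\ne\m<\M}|\nu(U_\m)|\ll\lambda\Big(e^{-u/(c_3\cL)}+\frac1T\Big).
\]
\end{proposition}

\subsection{Passing to intervals}
The range in Proposition \ref{prop:PNT} depends on $\M$ only through the product $|\M|$. To use this when $r=2$, we approximate a box by polynomials with frequencies in a hyperbolic cross, in the manner of Smolyak.

\begin{lemma}\label{lem:ET}
Let $J\ge0$ be an integer. Let $\nu_0$ be a probability measure on $[0,\pi]^r$ such that $\sum_{0\ne\m<\M}|\nu_0(U_\m)|\ll(|\M|/2^J)^2$ whenever $|\M|\le2^J$. Then $|\nu_0(I)-\mu(I)|\ll(J+1)^{r-1}2^{-J}$ for every product of intervals $I$.
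\end{lemma}

\begin{proof}
Symmetrizing Selberg's polynomials \cite[Chapter 1]{Mo} gives, for $j\ge0$, cosine polynomials $S_j,B_j$ of degree less than $2^j$ with
\[
0\le\mathbf 1_{I_1}-S_j\le B_j\ \text{ on }[0,\pi],\qquad\int_0^\pi B_j\,d\theta\ll2^{-j}.
\]
We take $S_0=0$ and $B_0=1$. Put $\Delta_j=S_j-S_{j-1}$, so that $|\Delta_j|\le B_j+B_{j-1}$. If $r=1$, let $\mathcal S=S_J$ and $\mathcal B=B_J$. If $r=2$, mark the corresponding polynomials for $I_2$ with a prime, and let
\[
\mathcal S=\sum_{\substack{j,l\ge1\\j+l\le J}}\Delta_j\otimes\Delta_l',\qquad
\mathcal B=B_J\otimes1+\sum_{j=1}^J(B_j+B_{j-1})\otimes B'_{J-j}.
\]
In this case $\mathbf 1_I-\mathcal S=(\mathbf 1_{I_1}-S_J)\otimes\mathbf 1_{I_2}+\sum_{j=1}^J\Delta_j\otimes(\mathbf 1_{I_2}-S'_{J-j})$. In both cases, $|\mathbf 1_I-\mathcal S|\le\mathcal B$ and $\mu(\mathcal B)\ll(J+1)^{r-1}2^{-J}$.

Each summand $g$ of $\mathcal S$ or $\mathcal B$ is a combination of the $U_\m$ with $\m<\M$, for some $\M$ such that $|\M|\le2^J$ and $\int|g|\,d\theta\ll1/|\M|$. Its coefficients are $O(1/|\M|)$, because $|U_m(\theta)|\sin^2\theta\le1$. Hence $|\nu_0(g)-\mu(g)|\ll|\M|4^{-J}$. Each value of $|\M|$ occurs $O((J+1)^{r-1})$ times. The lemma follows from the bound $|\nu_0(I)-\mu(I)|\le|\nu_0(\mathcal S)-\mu(\mathcal S)|+\nu_0(\mathcal B)+\mu(\mathcal B)$.
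\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hilbert}]
We may assume that $R$ is large, since otherwise the bound is trivial. Put $Y=Q\frac xh\log x$, so that $x=Y^{nR}$ and $R\le\log x$.

Suppose first that $h\le x/2$. Let $u=\log x$, $\epsilon=h/(x\log x)$, $T=Y^2$ and $X=\int_{x-h}^xdy/\log y$. Let $\phi$ be the $\epsilon$-smoothing of the density $e^v/(vX)$ on $(\log(x-h),\log x]$. The function $Xve^{-v}\phi(v)$ is bounded. It equals $1+O(\epsilon)$ times the indicator of this interval, except within $\epsilon$ of an endpoint $v_0$. By Proposition \ref{prop:PNT} for the $(u,T)$-weight $\phi_{v_0,\epsilon}$, the number of $\kp\in\kc$ with $|\log\Np-v_0|\le\epsilon$ is
\[
\ll\frac{\lambda\epsilon x}{|\cG|\log x}\ll\frac{\lambda X}{|\cG|\log x}.
\]
Since $\nu(1)\asymp\lambda$, it follows for $0\le g\le1$ that
\begin{equation}\label{eq:unsmooth}
\sum_{\kp\in\cP}g(\theta_\kp)=\frac X{|\cG|}\Big(\nu(g)+O\Big(\frac{\nu(1)}{\log x}\Big)\Big).
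\end{equation}
In particular $\#\cP\ge xY^{-O(n)}\ge x^{3/4}$.

Let $2^J$ be the largest power of two not exceeding $R/(3c_3)$. If $|\M|\le2^J$, then $\cL\le3|\M|u/R\le u/c_3$. So the probability measure $\nu_0=\nu/\nu(1)$ satisfies
\[
\sum_{0\ne\m<\M}|\nu_0(U_\m)|\ll e^{-2^J/|\M|}+R^{-2}\ll(|\M|/2^J)^2.
\]
The theorem now follows from Lemma \ref{lem:ET} and \eqref{eq:unsmooth} with $g=\mathbf 1_I$ and $g=1$.

If $h>x/2$, divide $(\max\{x-h,\sqrt x\},x]$ into intervals $(y-h',y]$ with $y/4\le h'\le y/2$. The parameter $R$ of each is $\gg R$, so the first case applies to each, and it also gives $\#\cP\ge x^{3/4}$. There remain at most $n\sqrt x\ll\#\cP/R$ prime ideals.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:joint}]
Apply Theorem \ref{thm:Hilbert} with $F=\Q$ and $\kd=(dq)$, and sum over the reduced classes modulo $dq$ that lie in $a\pmod d$. Under the hypotheses of the second part of Theorem \ref{thm:main} we have $1/R\ll\ST(I)(\log c_2)/c_2$, so that part follows once $c_2$ is large.
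\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Cheb}]
We may assume that the fraction in the bound is small, so that $[E:\Q]\le\log x$. Let $g\in C$, and let $F$ be the fixed field of $g$. By \cite{Di}, every newform has a base change to every totally real field. The base change of $f$ to $F$ is non-CM, and its level divides $q$. Let $\kd$ be $q$ times the discriminant of $E/F$. Then $D_F\Nd\le q^nD_E$, so $1/R$ is at most a constant times the fraction. Apply Theorem \ref{thm:Hilbert} to each ray class with Artin symbol $g$ in the cyclic extension $E/F$.

The prime ideals of degree greater than one, or dividing $qD_E$, number $O(n\sqrt x)$. They are negligible because each class contributes at least $x^{3/4}$. The others lie over the primes in $\cP$, the same number over each (Deuring's reduction), and they have $\theta_\kp=\theta_p$.
\end{proof}

\subsection{Outline for the proof of Proposition \ref{prop:PNT}}
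The quantity $\cL$ has the size of the logarithm of a single conductor. We prove a zero-free region of width $\gg1/\cL$ and a log-free density estimate at the same scale, for all $\m<\M$ and all $\chi$ together. The arguments of \cite{T1} lose a factor of the degree in both places, through Rankin--Selberg squares and the bound $|U_m|\le m+1$.

We replace the square by a majorant of much smaller conductor (Lemma \ref{lem:majorant}). We replace the pointwise bound by a large sieve inequality in $\m$ and $\chi$, which follows from the density estimate for a smaller $\M$. The density estimate is thus proved by induction. Section \ref{sec:PNT} adds the Deuring--Heilbronn phenomenon for the whole family. Proposition \ref{prop:Sym} is proved in Section \ref{sec:Sym}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Properties of $L$-functions}

Zeros are written $\rho=\beta+i\gamma$ and counted with multiplicity. They all have $\beta\le1$.

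\subsection{The logarithmic derivative}
Put
\[
P(s,\m,\chi)=\sum_\kp a_{\m,\chi}(\kp)\frac{\log\Np}{\Np^{s}}.
\]
This differs from $-\frac{L'}L(s,\m,\chi)$ by a function that is holomorphic and $O(n\dm)$ for $\sigma\ge0.9$. Let $\delta=1$ if $\m=0$ and $\chi$ is trivial, and let $\delta=0$ otherwise. Let $Z(t)=Z_{\m,\chi}(t)$ be the multiset of zeros of $L(s,\m,\chi)$ within distance $0.1$ of $1.01+it$.

\begin{lemma}\label{lem:local}
We have $\#Z(t)\ll n\dm\log(Q\dm(|t|+2))$. For $|s-1-it|\le0.08$,
\[
P(s,\m,\chi)=\frac\delta{s-1}-\sum_{\rho\in Z(t)}\frac1{s-\rho}+O\big(n\dm\log(Q\dm(|t|+2))\big).
\]
\end{lemma}

\begin{proof}
The function $(\frac{s-1}{s+1})^\delta L(s,\m,\chi)$ obeys a bound of the form \eqref{eq:H}. For $\m=0$ this is the convexity bound for Hecke $L$-functions. By the Euler product, its modulus at $1.01+it$ is at least $e^{-O(n\dm)}$. Apply Jensen's inequality and Landau's lemma \cite[Lemmas 6.1 and 6.3]{MV} in the disc of radius $0.11$ about that point.
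\end{proof}

\subsection{Hecke $L$-functions}
For $\m=0$ we quote the classical zero-free region, Stark's bound, and Weiss's log-free density estimate with zero repulsion; see \cite{W} and \cite[Section 3]{TZ}.

\begin{lemma}\label{lem:Hecke}
The product $\prod_\chi L(s,0,\chi)$ has at most one \emph{exceptional} zero $\beta_1>0.96$. It is real and simple, and it belongs to a real character $\chi_1$, possibly trivial. Put $\delta_1=1-\beta_1$, or $\delta_1=1$ if there is no such zero. Then $\delta_1\ge Q^{-O(n)}$. Let $T\ge4$ and $\cL_0=n\log(QT)$. The other nontrivial zeros with $|\gamma|\le T$ satisfy $1-\beta\gg1/\cL_0$, and the number of them with $\beta\ge1-\eta$ is $\ll\min\{1,\delta_1\cL_0\}e^{O(\eta\cL_0)}$.
\end{lemma}

For $u\ge1$ put $\xi=\min\{1,\delta_1u\}$. Define $\lambda(\kc,u)=\xi$ if $\beta_1$ exists and $\chi_1(\kc)=1$, and $\lambda(\kc,u)=1$ otherwise. Thus $\delta_1\le\xi\le\lambda\le1$.

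\subsection{The explicit formula}
Let $\cZ(\M,T)$ be the multiset of zeros of $\prod_{0\ne\m<\M}\prod_\chi L(s,\m,\chi)$ with $\beta\ge0.95$ and $|\gamma|\le T$.

\begin{lemma}\label{lem:explicit}
There are constants $c_4,c_5\ge1$ such that the following hold for every $(u,T)$-weight.
\begin{enumerate}
\item If $u\ge c_4\cL$ and $T_1=(Q|\M|T)^{c_4}$, then
\[
\sum_{0\ne\m<\M}|\nu(U_\m)|\ll\sum_{\rho\in\cZ(\M,T_1)}e^{-(1-\beta)u}+\frac{\delta_1}T.
\]
\item If $u\ge c_5n\log(QT)$, then $\nu(1)\asymp\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By orthogonality and Laplace inversion,
\[
\omega^\m(\kc)\,\nu(U_\m)=\sum_\chi\frac{\overline\chi(\kc)}{2\pi i}\int_{(2)}P(s,\m,\chi)\Phi(s-1)\,ds.
\]
Since $1/|s-\rho|$ is locally integrable in the plane, Lemma \ref{lem:local} shows that the integral of $|P|$ over $[0.95,2]\times[t,t+1]$ is $\ll n|\M|\log(Q|\M|(|t|+2))$. By averaging and \eqref{eq:weight}, we can move each contour to a line $\re s=\sigma\in[0.95,0.96]$ on which the integral is $O(e^{-u/25}T\cL)$. The residues contribute $\delta-\sum_{\beta>\sigma}\Phi(\rho-1)$. The zeros with $|\gamma|>T_1$ contribute $O((T/T_1)^nT\cL(\M,T_1))$. There are $|\M||\cG|$ pairs $(\m,\chi)$, and $|\M||\cG|T^2\cL/\delta_1\le(Q|\M|T)^{O(n)}$. So these errors total at most $\delta_1/T$ if $c_4$ is large. This proves (1).

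Now take $|\M|=1$ and $\m=0$. The same calculation, with Lemma \ref{lem:Hecke} and partial summation, gives
\[
\nu(1)=1-\chi_1(\kc)\int\phi(v)e^{-\delta_1v}\,dv+O\big(\xi(e^{-cu/\cL_0}+1/T)\big)
\]
for some constant $c>0$, provided that $u/\cL_0$ is large. The integral is omitted if $\beta_1$ does not exist. The main term is $\asymp\lambda$. We may multiply $T$ by a large constant at the outset, so (2) follows when $c_5$ is large.
\end{proof}

\section{Zeros of $L$-functions}

\subsection{Zero-free regions}
Let $\mathcal C$ be the cone of finite combinations of the $U_j$ with nonnegative coefficients. It is closed under products by the Clebsch--Gordan rule, which also gives $U_{N-1}^2=\sum_{j<N}U_{2j}$. Put $G_N=(U_{N-1}/N)^4\in\mathcal C$. Then
\begin{equation}\label{eq:G}
0\le G_N\le G_N(0)=1,\qquad\mu(G_N)=N^{-3},\qquad G_N(\theta)\ge(2/\pi)^4>\tfrac17\ \text{ if }\sin\theta\le1/N.
\end{equation}
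Given $\theta$, let $N$ be the largest power of two not exceeding $\min\{m+1,1/\sin\theta\}$. Then $|U_m(\theta)|\le2N$ and $7G_N(\theta)\ge1$. Hence
\begin{equation}\label{eq:Umaj}
|U_m|\le14\sum_{N\le m+1}NG_N.
\end{equation}
Here and in the next proof, $N$ runs over powers of two.

\begin{lemma}\label{lem:majorant}
For each $m\ge0$ there are $V_m,W_m\in\mathcal C$ of degree $O(m+1)$ such that:
\begin{enumerate}
\item $W_m$ involves only $U_j$ with $j$ even, and $V_m$ only $U_j$ with $j\equiv m\pmod 2$;
\item $|V_m|\le W_m$, $\mu(W_m)=1$ and $W_m(0)\ll m+1$;
\item $\mu(V_mU_m)$ is at least $1$ for $m=0$, at least $\frac32$ for $m=1$, and at least $\frac52$ for $m\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J\ge2$ be an integer, and suppose that $m+1\ge J$. For the $N$ attached to $\theta$ above, we have $|U_{J-1}(\theta)|\le2\min\{J,N\}$. Therefore
\[
|U_{J-1}^2U_m|\le W:=56\sum_{N\le m+1}N\min\{J,N\}^2G_N.
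\]
By \eqref{eq:G}, $56\le\mu(W)\ll\log J$ and $W(0)\ll J^2(m+1)$. On the other hand, $\mu(U_{J-1}^2U_m^2)=J$. Fix $J$ so large that $J/\mu(W)\ge\frac52$ for all such $m$, and take $V_m=U_{J-1}^2U_m/\mu(W)$ and $W_m=W/\mu(W)$.

For each of the finitely many remaining $m$, take $W_m=U_1^{2l}/\mu(U_1^{2l})$ and $V_m=W_mU_m/(m+1)$. As $l\to\infty$, the measure $W_m\,d\mu$ concentrates at $0$ and $\pi$, so $\mu(V_mU_m)\to m+1$. A large fixed $l$ will do.
\end{proof}

We feed these functions into the positivity argument of de la Vall\'ee Poussin. Compare \cite{HR}, and also \cite[\S2.1]{De}, which uses test functions concentrated near the identity.

\begin{proposition}\label{prop:ZFR}
There is a constant $c_6$ such that the following hold for $0\ne\m<\M$, all $\chi$, and $|t|\le2T$.
\begin{enumerate}
\item If $\beta\ge0.95$ and $L(\beta+it,\m,\chi)=0$, then $1-\beta\ge c_6/\cL$.
\item If $y\ge c_6/\cL$, then $\#\{\rho\in Z(t)\colon|1+it-\rho|\le y\}\ll y\cL$.
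\item If $c_6/\cL\le\eta\le0.08$, then $\sum_\kp|U_\m(\theta_\kp)|\Np^{-1-\eta}\log\Np\ll\cL$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $V=\bigotimes_iV_{m_i}=\sum_\jj v_\jj U_\jj$ and $W=\bigotimes_iW_{m_i}=\sum_\jj w_\jj U_\jj$. By the parity conditions, $\omega^{\m-\jj}$ is a character when $v_\jj\ne0$, and $\omega^{-\jj}$ is a character when $w_\jj\ne0$. Let $0<\eta\le0.08$. Since $|V|\le W$, a termwise comparison gives
\[
0\le\sum_\jj w_\jj P(1+\eta,\jj,\omega^{-\jj})+\sum_\jj v_\jj\re P(1+\eta+it,\jj,\chi\omega^{\m-\jj}).
\]
Insert Lemma \ref{lem:local}. The errors total $O(\cL)$, because $\sum_\jj(w_\jj+v_\jj)\langle\jj\rangle=W(0)+V(0)\ll|\M|$. Every zero makes a contribution of nonpositive real part. Keeping only those from the term $\jj=\m$ of the second sum, we get
\[
v_\m\sum_{\rho\in Z(t)}\re\frac1{1+\eta+it-\rho}\le\frac{1+v_0}\eta+O(\cL).
\]
If some $m_i$ is odd, then $v_0=0$ and $v_\m\ge\frac32$. Otherwise $v_0\le\mu(W)=1$ and $v_\m\ge\frac52$. In either case,
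\begin{equation}\label{eq:45}
\sum_{\rho\in Z(t)}\re\frac1{1+\eta+it-\rho}\le\frac4{5\eta}+O(\cL).
\end{equation}
Take $\eta=9c_6/\cL$, with $c_6$ so small that the right side is at most $9/(10\eta)$. A zero $\beta+it$ then has $1-\beta\ge\eta/9$, which is (1). For (2), take $\eta=y$ in \eqref{eq:45} if $y\le0.08$, and use the bound for $\#Z(t)$ otherwise. For (3), majorize $|U_\m|$ by the product of the functions in \eqref{eq:Umaj}. This product has mean $O(1)$ and value $O(|\M|)$ at $0$. Treating it as we treated $W$ gives the bound $O(1/\eta+\cL)$.
\end{proof}

\subsection{Log-free zero density estimates}
We detect zeros by Tur\'an's method, following Gallagher \cite{Ga} and Soundararajan and Thorner \cite{SoT}. Put $j_\ell(y)=y^\ell e^{-y}/\ell!$. For $y\ge0$ and $\ell\ge1$,
\begin{equation}\label{eq:j}
j_\ell(y)\le(ey/\ell)^\ell e^{-y},\qquad j_\ell(y)\le2^\ell e^{-y/2}.
\end{equation}

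\begin{lemma}\label{lem:detect}
There is a constant $c_7$ with the following property. Let $0\ne\m<\M$, $|t|\le2T$, $H\ge1$ and $c_6/\cL\le\eta\le1/2000$. Put $K=\lceil c_7H\eta\cL\rceil$ and
\[
S_\ell(t,\m,\chi)=\eta\sum_{\log\Np>H\cL}a_{\m,\chi}(\kp)\frac{\log\Np}{\Np^{1+it}}\,j_\ell(\eta\log\Np).
\]
Suppose that $L(s,\m,\chi)$ has a zero with $\beta\ge1-\eta$ and $|\gamma-t|\le\eta$. Then for each character $\chi'$ there is an integer $\ell\in[K,2K)$ with $|S_\ell(t,\m,\chi)+S_\ell(t,\m,\chi')|\ge e^{-10K}$.
\end{lemma}

\begin{proof}
Let $s=1+\eta+it$ and $\ell\ge K$. Apply $(-1)^\ell\eta^{\ell+1}(d/ds)^\ell/\ell!$ to $P(s,\m,\chi)+P(s,\m,\chi')$. The result is the sum in the lemma without the restriction on $\Np$. By Lemma \ref{lem:local} and Cauchy's estimate on a circle of radius $100\eta$, it equals
\[
-\sum_\rho\Big(\frac\eta{s-\rho}\Big)^{\ell+1}+O(\eta\cL100^{-\ell}),
\]
where $\rho$ runs over $Z_{\m,\chi}(t)$ and then over $Z_{\m,\chi'}(t)$. By Proposition \ref{prop:ZFR}(2) and dyadic summation, the zeros with $|s-\rho|>100\eta$ contribute $O(\eta\cL100^{-\ell})$. If $c_7\ge100e$, then so do the primes with $\log\Np\le H\cL$, by \eqref{eq:j} and Proposition \ref{prop:ZFR}(3).

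If $c_7$ is large, at most $K$ zeros remain, and one of them has $|s-\rho|\le3\eta$. The theorem of Kolesnik and Straus \cite{KS} implies that, for at most $K$ complex numbers $z_j$, there is an $\ell\in[K,2K)$ with $|\sum_jz_j^{\ell+1}|\ge(8e)^{-K}\max_j|z_j|^{\ell+1}$. For this $\ell$ the remaining zeros contribute at least $66^{-\ell}/3$ in modulus. Now $\eta\cL\le\ell$, and $\ell\ge c_6c_7$ is as large as we please. So the sum in the lemma has modulus at least $100^{-\ell}\ge e^{-10K}$.
\end{proof}

The next lemma turns equidistribution at a coarse scale into a large sieve inequality at a finer one.

\begin{lemma}\label{lem:sieve}
Let $w_\kp\ge0$ be finitely supported, and put
\[
B(\M)=\sup_{|b_\kp|\le1}\ \sum_{\m<\M}\Big|\sum_\kp w_\kp b_\kp U_\m(\theta_\kp)\Big|^2.
\]
If $M_i'\le M_i$ for all $i$, then
\[
B(\M)\ll\Big(\frac{|\M|}{|\M'|}\Big)^4\sum_{\m<\M'}\Big|\sum_\kp w_\kp U_\m(\theta_\kp)\Big|^2.
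\]
\end{lemma}

\begin{proof}
For $0\le j<M$ we have $U_{M+j}=2\cos(M\theta)U_j+U_{M-j-2}$, with $U_{-1}=0$. The cosine can be absorbed into $b_\kp$. So doubling one entry of $\M$ multiplies $B(\M)$ by at most $1+3^2<2^4$. It therefore suffices to bound $B(\M'')$, where $M_i''=\lceil M_i'/2\rceil$, by a constant times the sum on the right.

Put $\kappa_M(m)=\binom{M+2-m}3/\binom{M+2}3$. We use the classical fact, which goes back to Fej\'er, that $\sum_{m<M}\kappa_M(m)U_m(\theta)U_m(\theta')\ge0$. It follows on comparing coefficients of $z^{M-1}$ in
\[
\frac1{(1-z)^4}\sum_{m\ge0}U_m(\theta)U_m(\theta')z^m=\frac{\mathcal F(\theta+\theta')\mathcal F(\theta-\theta')}{1-z^2},
\]
where
\[
\mathcal F(\alpha)=\frac{1-z^2}{(1-z)^2(1-2z\cos\alpha+z^2)}=\sum_{j\ge0}U_j(\alpha/2)^2z^j.
\]
Let $\kappa(\m)=\prod_i\kappa_{M_i'}(m_i)$. Expanding the squares, as in the majorant principle \cite[Chapter 7]{Mo}, we see that $\sum_{\m<\M'}\kappa(\m)|\sum_\kp w_\kp b_\kp U_\m(\theta_\kp)|^2$ is largest when every $b_\kp$ is $1$. Finally $0\le\kappa(\m)\le1$, and $\kappa(\m)\ge8^{-r}$ for $\m<\M''$.
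\end{proof}

\begin{proposition}\label{prop:LFZDE}
There is a constant $A\ge1$ such that, for all $\M$, all $T\ge4$ and all $\eta>0$,
\begin{equation}\label{eq:density}
\#\{\rho\in\cZ(\M,T)\colon\beta\ge1-\eta\}\le e^{A\eta\cL(\M,T)}.
\end{equation}
\end{proposition}

We first note a consequence of \eqref{eq:density} for a single $\M$ and all $T,\eta$. Let $T_1$ be as in Lemma \ref{lem:explicit}, so that $\cL(\M,T_1)\le2c_4\cL$. Let $\eta_*$ be the least value of $1-\beta$ on $\cZ(\M,T_1)$, or $\infty$ if this multiset is empty. If $u\ge4c_4A\cL$, then the sum over zeros in Lemma \ref{lem:explicit} is at most $u\int_{\eta_*}^\infty e^{-\eta u/2}\,d\eta$. So for every $(u,T)$-weight,
\begin{equation}\label{eq:conseq}
\sum_{0\ne\m<\M}|\nu(U_\m)|\ll e^{-\eta_*u/2}+\frac{\delta_1}T\ll1\qquad(u\ge4c_4A\cL).
\end{equation}
The implied constants here do not depend on $A$.

\begin{proof}[Proof of Proposition \ref{prop:LFZDE}]
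We use induction on $|\M|$. No implied constant in this proof depends on $A$, which is chosen at the end. There are no zeros to count if $|\M|=1$ or $\eta<c_6/\cL$. If $\eta>1/2000$, the bound $\#\cZ(\M,T)\ll|\M||\cG|T\cL\le e^{O(\cL)}$ suffices when $A$ is large. So assume that $c_6/\cL\le\eta\le1/2000$.

Let $S$ be the least power of two with $S\ge8c_4A$. Choose $\M'$ with $M_i'\le M_i$ and $|\M'|=\max\{1,|\M|/S\}$. Let $u\ge2c_5\cL$, and use the $(u,QT)$-weight $\phi_{u,1/T}$. For every class $\kc$, Lemma \ref{lem:explicit}(2) gives $\nu(1)\ll1$. If $|\M'|>1$, then
\[
4c_4A\,\cL(\M',QT)\le8c_4A\cL/S\le u,
\]
so the induction hypothesis gives \eqref{eq:conseq} for $\M'$. In all cases, $\sum_{\m<\M'}|\nu(U_\m)|^2\ll1$.

Our weight equals $T/4$ on $[u,u+1/T]$, and $\omega^\m$ is constant on each class. So Lemma \ref{lem:sieve}, applied to each class, and the orthogonality of characters give
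\begin{equation}\label{eq:LS}
\sum_{\m<\M}\sum_\chi\Big|\sum_{u<\log\Np\le u+1/T}b_\kp\,a_{\m,\chi}(\kp)\frac{\log\Np}{\Np}\Big|^2\ll\frac{A^4}{T^2}\max_\kp|b_\kp|^2
\end{equation}
for all complex numbers $b_\kp$. Gallagher's lemma \cite{Ga} states that, for absolutely summable $z_\kp$,
\[
\int_{-2T}^{2T}\Big|\sum_\kp z_\kp\Np^{-it}\Big|^2dt\ll T^2\int_{-\infty}^\infty\Big|\sum_{u<\log\Np\le u+1/T}z_\kp\Big|^2du.
\]
Take $H=2c_5+1$ in Lemma \ref{lem:detect}. When we apply Gallagher's lemma to $S_\ell$, only $u\ge2c_5\cL$ contribute. By \eqref{eq:LS} and \eqref{eq:j},
\begin{equation}\label{eq:mean}
\sum_{\m<\M}\sum_\chi\int_{-2T}^{2T}|S_\ell(t,\m,\chi)|^2\,dt\ll A^44^\ell\eta^2\int_0^\infty e^{-\eta u}\,du=A^44^\ell\eta.
\end{equation}

Consider the zeros of one function $L(s,\m,\chi)$ that are counted in \eqref{eq:density}. Let $\mathcal T_{\m,\chi}\subseteq[-2T,2T]$ be the set of $t$ within $\eta$ of one of their ordinates. By Proposition \ref{prop:ZFR}(2), each $t$ is within $\eta$ of $O(\eta\cL)$ of these ordinates. So the number of these zeros is $O(\cL\operatorname{meas}\mathcal T_{\m,\chi})$. On $\mathcal T_{\m,\chi}$, Lemma \ref{lem:detect} with $\chi'=\chi$ gives $\sum_{K\le\ell<2K}|S_\ell|^2\gg e^{-20K}$. By \eqref{eq:mean}, the left side of \eqref{eq:density} is
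\[
\ll A^4\eta\cL\,16^Ke^{20K}\ll A^4e^{O(\eta\cL)}.
\]
Since $\eta\cL\ge c_6$, this is at most $e^{A\eta\cL}$ once $A$ is a sufficiently large constant, independent of $\M$. The induction is complete.
\end{proof}

\section{A uniform prime number theorem}\label{sec:PNT}

The constant $A$ is now fixed. To obtain the factor $\lambda$ in Proposition \ref{prop:PNT}, we show that $\beta_1$ repels every zero in the family. We adapt Bombieri's argument for Dirichlet $L$-functions \cite[\S6]{Bo}.

\begin{lemma}\label{lem:DH}
There is a constant $c_8\ge1$ such that $e^{-c_8(1-\beta)\cL}\le\delta_1\cL$ for every $\rho\in\cZ(\M,T)$.
\end{lemma}

\begin{proof}
We may assume that $\beta_1$ exists. Put $\eta=1-\beta\ge c_6/\cL$. If $\eta>1/2000$, the claim follows from $\delta_1\ge Q^{-O(n)}$. Otherwise, let $\rho$ be a zero of $L(s,\m,\chi)$, and apply Lemma \ref{lem:detect} with $t=\gamma$, $\chi'=\chi\chi_1$ and $H$ a large constant. With \eqref{eq:j}, it gives
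\begin{equation}\label{eq:DH}
e^{-10K}\le2\cdot4^K\eta\sum_{\substack{\log\Np>H\cL\\ \chi_1(\kp)=1}}|U_\m(\theta_\kp)|\frac{\log\Np}{\Np^{1+\eta/2}}.
\end{equation}

Let $u\ge H\cL$ and $\chi_1(\kc)=1$, and use the $(u,4Q)$-weight $\phi_{u,1/4}$. If $H$ is large enough, then Lemma \ref{lem:explicit}(2) and \eqref{eq:conseq} give $\nu(1)\ll\delta_1u$ and $\sum_{\jj<4\M}|\nu(U_\jj)|\ll1$. For powers of two $N_i\le M_i$, put $G_{\mathbf N}=\bigotimes_iG_{N_i}$. This function lies between $0$ and $1$. It is a combination of the $U_\jj$ with $\jj<4\M$, and its coefficients are at most $\mu(G_{\mathbf N}^2)^{1/2}\le|\mathbf N|^{-3/2}$. Hence
\[
\nu(G_{\mathbf N})\ll\min\{\delta_1u,|\mathbf N|^{-3/2}\}\le(\delta_1u)^{1/4}|\mathbf N|^{-9/8}.
\]
By \eqref{eq:Umaj}, $\nu(|U_\m|)\ll(\delta_1u)^{1/4}$. Sum this over the classes $\kc$ and over $u\in H\cL+\frac14\mathbb Z_{\ge0}$. We find that the right side of \eqref{eq:DH} is $\ll4^K(\delta_1/\eta)^{1/4}\ll4^K(\delta_1\cL)^{1/4}$. The lemma follows because $K\ll\eta\cL$ and $\eta\cL\ge c_6$.
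\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:PNT}]
The first assertion is Lemma \ref{lem:explicit}(2). For the second we use \eqref{eq:conseq}. Put $\cL_1=\cL(\M,T_1)\le2c_4\cL$. If $c_3$ is large, then $u\ge4c_8\cL_1$. Lemma \ref{lem:DH} and Proposition \ref{prop:ZFR}(1) then give, respectively,
\[
e^{-\eta_*u/4}\le\min\{1,\delta_1\cL_1\}\le\lambda,\qquad e^{-\eta_*u/4}\le e^{-c_6u/(4\cL_1)}\le e^{-u/(c_3\cL)}.
\]
Multiply these bounds, and recall that $\delta_1\le\lambda$.
\end{proof}

\section{Proof of Proposition \ref{prop:Sym}}\label{sec:Sym}

Newton and Thorne \cite{NT,NT3} proved that $\Sym^m\pi_i$ is a cuspidal automorphic representation of $\mathrm{GL}_{m+1}(\mathbb A_F)$ for each $m\ge1$. At every place, its Langlands parameter is the $m$-th symmetric power of that of $\pi_i$. These parameters are tempered \cite{Bl}. Let $\m\ne0$, and put
\[
L^*(s)=L(s,\Sym^{m_1}\pi_1\times(\Sym^{m_2}\pi_2\otimes\chi)),
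\]
with $m_2=0$ if $r=1$. Removing the Euler factors at $\kp\mid\kd$ gives $L(s,\m,\chi)$. For $\sigma\ge0$, this multiplies $|L^*(s)|$ by at most $\Nd^{\dm}$.

The function $L^*(s)$ is entire unless $m_1=m_2=m$ and $\Sym^m\pi_1$ is a twist of the dual of $\Sym^m\pi_2$. In that case, tensor the Satake parameters of each side with their duals. We find that the isobaric sums $\boxplus_{j=0}^m(\Sym^{2j}\pi_i\otimes\psi_i^{-j})$, $i=1,2$, agree at almost all places. By Jacquet and Shalika \cite{JS}, their constituents of degree three are isomorphic. By Ramakrishnan \cite[Theorem 4.1.2]{Ra}, two cuspidal representations of $\mathrm{GL}_2$ with the same adjoint lift are twists of each other. We have excluded this, so $L^*(s)$ is entire (compare \cite{T2}). It has finite order in vertical strips \cite{GS}.

Next we bound the conductor. Let $\kp^e\,\|\,\kd$ with $e\ge1$. The conductor exponent of a Weil--Deligne representation is the sum of its ramification breaks, plus the codimension of the inertia invariants in the kernel of monodromy. The parameters of $\pi_i$ and $\chi$ have exponent at most $e$, so their breaks are at most $e-1$. Equivalently, the upper ramification groups beyond $e-1$ act trivially. This property passes to symmetric powers and tensor products. So the exponent of $L^*(s)$ at $\kp$ is at most $e\dm$, and its conductor divides $\kd^{\dm}$.

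At $v\mid\infty$ the gamma factor is a product of $\dm$ functions $\pi^{-(s+b)/2}\Gamma((s+b)/2)$, with $0\le b\le\dm\prod_ik_{i,v}$. On $\sigma=3/2$, both $L^*(s)$ and its dual are at most $\zeta(3/2)^{n\dm}$ in modulus. The functional equation and the identity $\Gamma(z+1)=z\Gamma(z)$ give
\[
|L^*(-\tfrac12+it)|\le\Big(\zeta(\tfrac32)^nD_F\Nd\prod_{v\mid\infty}\Big(|t|+1+\dm\prod_ik_{i,v}\Big)\Big)^{\dm}.
\]
The Phragm\'en--Lindel\"of principle, applied to $L^*(s)(s+2)^{-n\dm}$, now yields \eqref{eq:H} with an absolute constant $C_0$. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We perturb the Sato--Tate density at frequencies whose conductors are large compared with the primes involved. We then choose the angles at random, as Diamond, Montgomery and Vorhauer \cite{DMV} chose their Beurling primes. For $r=2$ the perturbation is a sum over rectangles of equal area, as in Roth's method for irregularities of distribution.

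\subsection{The perturbation}
For an integer $M\ge1$, put $\tau=\pi/2-\theta$ and
\[
e_M(\theta)=\sin((4M+1)\tau)\Big(\frac{\sin M\tau}{M\sin\tau}\Big)^2.
\]
The first factor is $\cos((4M+1)\theta)$, and $2\cos j\theta=U_j-U_{j-2}$. So $e_M$ is a combination of the $U_m$ with $2M<m<6M$. Also $|e_M|\ll\min\{M|\tau|,(M|\tau|)^{-2}\}$, which gives $\mu(|e_M|)\ll1/M$ and $\sum_{j\ge0}|e_{2^j}|\ll1$. The second factor times $\cos^2\tau$ has the form $\sum_{|j|\le M}y_je^{2ij\tau}$, with $y_j=y_{-j}\ge0$ and $\sum_jy_j=1$. Hence
\[
\int_0^{\pi/2}e_M\,d\mu=\frac2\pi\sum_{|j|\le M}\frac{y_j}{4M+1+2j}\gg\frac1M.
\]
For $N=2^J\ge2$, put $\Xi_N=c\,e_N$ if $r=1$, and $\Xi_N=c\sum_{j=0}^Je_{2^j}\otimes e_{2^{J-j}}$ if $r=2$. For a small constant $c>0$,
\begin{equation}\label{eq:Xi}
|\Xi_N|\le\frac12,\qquad\mu(\Xi_N^2)\le\mu(|\Xi_N|)\ll\frac{\log N}N,\qquad\int_{[0,\pi/2]^r}\Xi_N\,d\mu\gg\frac{(\log N)^{r-1}}N.
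\end{equation}
Write $\Xi_N=\sum_\m\alpha_\m U_\m$. Only $\m$ with $2N\le\dm\le36N$ occur.

From now on $N$ runs over $N_1,N_1^2,N_1^4,\dots$, where $N_1$ is a power of two that is large in terms of $\varepsilon$. Each $\m$ then belongs to at most one $N$, and $|\alpha_\m|\le\frac14$. Fix a smooth function $0\le w\le1$, supported in $[\frac12,2]$ and equal to $1$ on $[\frac34,1]$. Put
\[
u_N=\tfrac\varepsilon3N\log N,\qquad w_N(u)=w(u/u_N)/u.
\]
Write $\log(1+X+X^2/2)=\sum_{\ell\ge1}b_\ell X^\ell$, so that $b_1=1$, $b_2=0$ and $|b_\ell|\le2/\ell$. If $\m$ belongs to $N$, let
\[
g_\m=\sum_{\ell\ge1}b_\ell\,\alpha_\m^\ell\,w_N^{*\ell},
\]
where $*$ denotes convolution. For all other $\m$, put $\alpha_\m=0$ and $g_\m=0$. Define
\[
\varrho_u(\theta)=1+\sum_{\m\ne0}u\,g_\m(u)U_\m(\theta).
\]
The sum is finite for each $u$, and $\mu(\varrho_u)=1$.

We have $\|w_N\|_1\le2$ and $\|w_N\|_\infty\le2/u_N$, and $w_N^{*\ell}$ is supported in $[\ell u_N/2,2\ell u_N]$. Thus $|b_\ell|\,u\,w_N^{*\ell}(u)\le2^{\ell+2}$. Since $b_2=0$, it follows that
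\[
\varrho_u=1+\sum_Nw(u/u_N)\Xi_N+O\Big(\sum_NN\mu(\Xi_N^2)^{3/2}\Big).
\]
At most one term of the first sum is nonzero. So \eqref{eq:Xi} shows that $\varrho_u\ge0$ when $N_1$ is large. Choose the $\theta_p$ independently, with law $\varrho_{\log p}\,d\mu$. We show that both assertions of the theorem hold almost surely.

\subsection{The discrepancy}
Let $\frac34u_N\le u\le u_N$. The terms of $\varrho_u$ belonging to a larger $N'$ vanish, as do those belonging to $N$ with $\ell\ge3$. For a smaller $N'$ we have $N'\le\sqrt N$, so only $\ell\ge\sqrt N/2$ contribute. Hence $\varrho_u=1+\Xi_N+O(N^{-2})$. Put $x=e^{u_N}$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely
\[
\#\{p\le x\colon\theta_p\in[0,\pi/2]^r\}=\pi(x)\Big(2^{-r}+\int_{[0,\pi/2]^r}\Xi_N\,d\mu+O(N^{-2})\Big)+O(x^{3/4})
\]
for all large $N$. By \eqref{eq:Xi}, the integral is $\gg\varepsilon(\log\log x)^r/\log x$, as required.

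\subsection{The Euler products}
The mean of $U_\m(\theta_p)$ is $g_\m(\log p)\log p$. So for $\sigma>1$,
\begin{equation}\label{eq:logL}
\log L(s,\m,\chi)=\sum_p\chi(p)g_\m(\log p)\frac{\log p}{p^s}+\mathcal R_{\m,\chi}(s)+O(\dm),
\end{equation}
where $\mathcal R_{\m,\chi}(s)=\sum_p\chi(p)(U_\m(\theta_p)-\mathbb EU_\m(\theta_p))p^{-s}$. The last term of \eqref{eq:logL} comes from prime powers. It is holomorphic, with the same bound, for $\sigma\ge0.9$.

By our hypothesis, $P(s,0,\chi)-\delta/(s-1)$ is holomorphic and $O(\log(d(|t|+2)))$ for $\sigma\ge0.88$. Here $\delta=1$ if $\chi$ is principal and $\delta=0$ otherwise. For smooth $g$ with compact support in $(0,\infty)$, Fourier inversion then gives
\[
\sum_p\chi(p)g(\log p)\frac{\log p}{p^s}=\delta\int g(u)e^{(1-s)u}\,du+O\big((\|g\|_1+\|g''\|_1)\log(d(|t|+2))\big),
\]
with an error term that is holomorphic for $\sigma>0.88$. For $g=w_N^{*\ell}$ the norms are $O(2^\ell)$. Summing over $\ell$, we find that the exponential of the first sum in \eqref{eq:logL} is
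\[
(1+X+X^2/2)^\delta\exp\big(O(|\alpha_\m|\log(d(|t|+2)))\big),\qquad X=\alpha_\m\int w_N(u)e^{(1-s)u}\,du.
\]
This continues holomorphically to $\sigma\ge0.9$, where $|X|\le e^{u_N/5}$. If $N_1$ is large, its modulus there is at most $3(d\dm(|t|+2))^{\varepsilon\dm/3}$.

By Kolmogorov's theorem, almost surely every series $\mathcal R_{\m,\chi}$ converges at $s=0.6$, and so is holomorphic for $\sigma>0.6$. Put $E_{\m,\chi}(s)=\exp(9\mathcal R_{\m,\chi}(s)/(\varepsilon\dm))$. Hoeffding's lemma gives $\mathbb E|E_{\m,\chi}(s)|\ll_\varepsilon1$ for $\sigma\ge0.8$. So almost surely
\[
\sum_{d\ge1}\ \sum_{\chi\bmod d}\ \sum_{\m\ne0}\ \int_{0.8}^3\int_{-\infty}^\infty\frac{|E_{\m,\chi}(\sigma+it)|}{(d\dm(|t|+2))^3}\,dt\,d\sigma<\infty.
\]
By the mean value property, there is a number $C$, independent of $d$, $\chi$ and $\m$, such that $|E_{\m,\chi}(s)|\le(Cd\dm(|t|+2))^3$ for $0.9\le\sigma\le2$. That is,
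\[
|\exp\mathcal R_{\m,\chi}(s)|\le(Cd\dm(|t|+2))^{\varepsilon\dm/3}.
\]
Multiplying the bounds for the three terms of \eqref{eq:logL} and enlarging $C$ gives the required estimate for $0.9\le\sigma\le2$. For $\sigma\ge2$ it follows from the Euler product. \qed

\begin{thebibliography}{99}
\bibitem{BGHT} T. Barnet-Lamb, D. Geraghty, M. Harris and R. Taylor, A family of Calabi--Yau varieties and potential automorphy II, \emph{Publ. Res. Inst. Math. Sci.} 47 (2011).
\bibitem{Bl} D. Blasius, Hilbert modular forms and the Ramanujan conjecture, in \emph{Noncommutative Geometry and Number Theory}, Vieweg, 2006.
\bibitem{Bo} E. Bombieri, \emph{Le grand crible dans la th\'eorie analytique des nombres}, Ast\'erisque 18.
\bibitem{CS} Q. Chen and E. Shen, On effective Sato--Tate distributions for surfaces arising from products of elliptic curves, arXiv:2309.08848.
\bibitem{De} P. Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} 52 (1980).
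\bibitem{DMV} H. Diamond, H. Montgomery and U. Vorhauer, Beurling primes with large oscillation, \emph{Math. Ann.} 334 (2006).
\bibitem{Di} L. Dieulefait, Automorphy of $\mathrm{Symm}^5(\mathrm{GL}(2))$ and base change, \emph{J. Math. Pures Appl.} 104 (2015).
\bibitem{Ga} P. X. Gallagher, A large sieve density estimate near $\sigma=1$, \emph{Invent. Math.} 11 (1970).
\bibitem{GS} S. Gelbart and F. Shahidi, Boundedness of automorphic $L$-functions in vertical strips, \emph{J. Amer. Math. Soc.} 14 (2001).
\bibitem{GKPPS} N. Gillman, M. Kural, A. Pascadi, J. Peng and A. Sah, Patterns of primes in the Sato--Tate conjecture, arXiv:1907.08285.
\bibitem{HIJT} A. Hoey, J. Iskander, S. Jin and F. Trejos Su\'arez, An unconditional explicit bound on the error term in the Sato--Tate conjecture, arXiv:2108.03520.
\bibitem{HR} J. Hoffstein and D. Ramakrishnan, Siegel zeros and cusp forms, \emph{Int. Math. Res. Not.} (1995).
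\bibitem{JS} H. Jacquet and J. Shalika, On Euler products and the classification of automorphic forms II, \emph{Amer. J. Math.} 103 (1981).
\bibitem{KS} G. Kolesnik and E. G. Straus, On the sum of powers of complex numbers, in \emph{Studies in Pure Mathematics}, Birkh\"auser, 1983.
\bibitem{LOT} R. Lemke Oliver and J. Thorner, Effective log-free zero density estimates for automorphic $L$-functions and the Sato--Tate conjecture, \emph{Int. Math. Res. Not.} (2019).
\bibitem{Liu} B. Liu, Improved zero-free half-planes for the quasi-Riemann hypothesis, arXiv:2610.12234.
\bibitem{Mo} H. Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, Amer. Math. Soc., 1994.
\bibitem{MV} H. Montgomery and R. Vaughan, \emph{Multiplicative Number Theory I}, Cambridge Univ. Press, 2007.
\bibitem{NT} J. Newton and J. Thorne, Symmetric power functoriality for holomorphic modular forms, I and II, \emph{Publ. Math. IH\'ES} 134 (2021).
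\bibitem{NT3} J. Newton and J. Thorne, Symmetric power functoriality for Hilbert modular forms, arXiv:2212.03595.
\bibitem{OA} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$, preprint, 2026.
\bibitem{Ra} D. Ramakrishnan, Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\mathrm{SL}(2)$, \emph{Ann. of Math.} 152 (2000).
\bibitem{RT} J. Rouse and J. Thorner, The explicit Sato--Tate conjecture and densities pertaining to Lehmer-type questions, \emph{Trans. Amer. Math. Soc.} 369 (2017).
\bibitem{SoT} K. Soundararajan and J. Thorner, Weak subconvexity without a Ramanujan hypothesis, \emph{Duke Math. J.} 168 (2019).
\bibitem{T1} J. Thorner, Effective forms of the Sato--Tate conjecture, \emph{Res. Math. Sci.} 8 (2021); arXiv:2002.10450.
\bibitem{T2} J. Thorner, Exceptional zeros of Rankin--Selberg $L$-functions and joint Sato--Tate distributions, arXiv:2404.06482.
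\bibitem{TZ} J. Thorner and A. Zaman, A unified and improved Chebotarev density theorem, \emph{Algebra Number Theory} 13 (2019).
\bibitem{W} A. Weiss, The least prime ideal, \emph{J. Reine Angew. Math.} 338 (1983).
\end{thebibliography}

\end{document}
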